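\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}

\begin{document}

\title{Exact relaxation times and activated dynamical scaling for the kinetic Ising model on pure and diluted hierarchical lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the relaxation time of the kinetic Ising model on a family of hierarchical lattices, which includes the Migdal-Kadanoff diamonds and the lattices generated by the connected cluster of Balcan and Erzan. At and above the critical temperature we prove that $\tau\simeq A\sqrt D\,e^{\delta D}$, where $D\propto L^{d-1}$ is the largest coordination number and $A$ and $\delta$ are explicit. The finite dynamical exponents proposed as exact for these lattices are therefore replaced by activated scaling. The magnetization decays as a power of $\ln t$, with an exponent that we find exactly. For every temperature and every bond dilution we show that $L^{1-d}\ln\tau$ tends to a positive constant. On the diamonds this constant is obtained in closed form in terms of static free energies, in the ordered phase as well.
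\end{abstract}

\maketitle

\section{Introduction}

We have obtained the large size behaviour of the relaxation time of the kinetic Ising model~\cite{Glauber} on hierarchical lattices~\cite{Berker,Kaufman}, with and without bond dilution, by a decimation of the dynamics whose error is controlled. The motivation is the work of Balcan and Erzan~\cite{BE}, who introduced a renormalization cluster with mutually connected middle spins. By decimating the linearized equations of motion they found the dynamical exponents $z=2.13$ for $d=2$ and $z=2.09$ for $d=3$. They proposed that these values, and their counterparts under dilution, are exact on the hierarchical lattice which the cluster generates.

Our first result is the asymptotically exact relaxation time of the full dynamics. Let $L$ be the linear size and $D\propto L^{d-1}$ the largest coordination number. For the pure model at any $T\ge T_c$,
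\begin{equation}
\tau\simeq A\,\sqrt D\;e^{\delta D}, \label{res1}
\end{equation}
where $\simeq$ means that the ratio tends to one. The constants are given in Eqs.~(\ref{series}) and (\ref{main}). For the critical $d=2$ lattice of Ref.~\cite{BE} the formula reads $\tau\approx0.98\,L^{1/2}e^{0.2757L}$, in place of $L^{2.13}$. The exponent $z$ is infinite.

The second result covers all temperatures, and any independent, identically distributed, bounded ferromagnetic couplings. In particular it covers every bond concentration $p>0$. We show that
\begin{equation}
L^{1-d}\ln\tau\to B>0 \label{res2}
\end{equation}
in probability, where $B$ is not random. It is the limit of finite minimax problems, with an explicit error bound. We solve these problems for every cluster when the interface tension vanishes, Eq.~(\ref{Bpara}), and for the diamond at all $T$ and $p$, Eq.~(\ref{Bdiamond}). On pure diamonds with three or more branches, the step that limits the relaxation changes inside the ordered phase.

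The third result concerns the pure model started with all spins up. For $T\ge T_c$ and $t_0\le t\le\exp(cL^{d-1})$, the magnetization per site obeys
\begin{equation}
M(t)\asymp(\ln t)^{-\theta}, \label{res3}
\end{equation}
with $\theta$ given by Eq.~(\ref{theta}). Here $\asymp$ means that the ratio lies between positive constants independent of $t$ and $L$. At $T_c$ one has $\theta=\beta/[\nu(d-1)]$.

The closest earlier work is that of Monthus and Garel~\cite{MG}. They treated pure and random ferromagnets on the diamond near zero temperature, by a renormalization along selected paths, and found for the pure model the Arrhenius factor $\exp(2JL^{d-1}/k_BT)$. Drossel and Moore~\cite{DM} found energy barriers of order $L^{d-1}$ for hierarchical spin glasses. That a highly connected spin slows the dynamics even at high temperature is known for random graphs~\cite{MS,BG}, where Blanca and Gheissari proved a lower bound exponential in the largest degree. Polynomial laws hold for certain models with hierarchical interactions of Dyson type~\cite{BB}, which are a different setting. Logarithmic relaxation laws are familiar from activated scaling in random systems~\cite{Fisher}. To our knowledge, neither the barrier at nonzero temperature nor the prefactor has been found for the lattices considered here.

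Several of our tools are standard. We use the decomposition of a Markov chain into a projection and its restrictions~\cite{JSTV}, the minimax description of small spectral gaps~\cite{HS2}, and the conditioning proof of local limit theorems~\cite{DT}. The main new steps are to express the renormalized rates through a continuous corner spin, and to show that the projection changes $\tau$ only by a relative amount $O(1/D)$ for $T\ge T_c$.

Section II defines the lattices and proves Eqs.~(\ref{res1})--(\ref{res3}). Section III evaluates the formulas and compares them with the earlier predictions.

\section{The decimation of the dynamics on pure and diluted hierarchical lattices}

The cluster has two corner spins and $N\ge2$ middle spins. Each middle spin is bonded to both corners and to $r$ other middle spins, so there are $b=N(r+4)/2$ bonds. The choice $r=0$ gives the diamond, and $r=N-1$ gives the cluster of Ref.~\cite{BE}. The lattice $G_0$ is a single bond, and $G_{n+1}$ is obtained from $G_n$ by replacing every bond with a cluster. We write $V_n$ for the set of sites of $G_n$, and put $L=2^n$ and $N=2^{d-1}$, so that $N^n=L^{d-1}$.

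For $k\le n$, the lattice $G_n$ is also $G_k$ with each bond replaced by a copy of $G_{n-k}$. A site $v$ with $\Gamma_v$ neighbors in $G_k$ has $D_v=\Gamma_vN^{n-k}$ neighbors in $G_n$. The largest coordination number is
\begin{equation}
D=\Gamma N^{n-1},\qquad \Gamma=\max(N,r+2).
\end{equation}
It is attained on a set $H\subset V_1$, and all other sites have $D_v\le(1-1/\Gamma)D$.

The Gibbs distribution is $\mu(\sigma)\propto\exp\sum_{\langle xy\rangle}K_{xy}\sigma_x\sigma_y$. The couplings $K_{xy}=J_{xy}/k_BT$ are independent, identically distributed in $[0,K]$, and positive with nonzero probability. The pure model has $K_{xy}=K$. Below, $c$ and $C$ denote positive constants independent of $n$.

We use two correlation inequalities for ferromagnets in nonnegative fields. Averages of spin products are nonnegative and nondecreasing in all couplings and fields (Griffiths~\cite{Griffiths}). The magnetization is concave in a uniform field $h\ge0$ (GHS~\cite{GHS}).

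\subsection{Equation of motion and relaxation time}

Every spin, including the two outer corners, flips at the rate
\begin{equation}
c_x(\sigma)=\frac{e^{-\sigma_xh_x}}{2\cosh h_x},\qquad h_x=\sum_yK_{xy}\sigma_y .
\end{equation}
This gives $d\av{\sigma_x}/dt=-\av{\sigma_x}+\av{\tanh h_x}$, the starting point of Ref.~\cite{BE}. The relaxation time is the inverse spectral gap,
\begin{equation}
\tau=\max_f\frac{\Var(f)}{\cE(f)},\qquad
\cE(f)=\frac12\sum_x\big\langle c_x\,[f(\sigma^x)-f(\sigma)]^2\big\rangle ,
\end{equation}
where $\sigma^x$ is $\sigma$ with the spin at $x$ reversed. We need three elementary facts.

(i) With the spins of $V_k$ frozen, the relaxation time is at most
\begin{equation}
\exp(\Lambda N^{n-k}),\qquad \Lambda=4Kb. \label{rough}
\end{equation}
To see this, note that $\Var(f)$ is the minimum of $\av{(f-g)^2}$ over constants $g$. The $x$ term of $\cE(f)$ is the same minimum over functions $g$ independent of $\sigma_x$. Deleting $j$ bonds therefore changes $\tau$ by a factor at most $e^{2Kj}$~\cite{HS1}. Also, the relaxation time of a product of independent systems is the largest of their relaxation times. So it suffices to treat one copy of $G_m$, $m=n-k$, with frozen corners. Delete the bonds touching its sites $V_1$, of which there are at most $2bN^{m-1}$. What remains are isolated spins, with $\tau=1$, and the interiors of copies of $G_{m-1}$. Repeating the step in each copy gives $\ln\tau\le4Kb\sum_{j<m}N^j\le\Lambda N^m$.

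(ii) With $V_{n-1}$ frozen, the other spins form independent blocks of $N$ spins. Every configuration of a block has probability at least $c$. The Poincar\'e and logarithmic Sobolev inequalities tensorize~\cite{DS}, so this conditional distribution satisfies
\begin{equation}
\Var(f)\le C\cE(f),\qquad \av{f^2\ln(f^2/\av{f^2})}\le C\cE(f). \label{lsi}
\end{equation}

(iii) For $v\in V_{n-1}$, the field $h_v$ is a sum over such blocks. Hence
\begin{equation}
\Var(h_v\,|\,V_{n-1})\ge c\sum_yK_{vy}^2. \label{varlow}
\end{equation}
This remains true if $\sigma_v$ is replaced by a real number $s\in[-1,1]$.

\subsection{Clusters with a continuous corner spin}

Let $Z_m(s,\sigma)$ be the partition function of $G_m$ with the first corner spin replaced by $s\in[-1,1]$ and the second fixed at $\sigma=\pm1$. Since $Z_m(s,\sigma)=Z_m(-s,-\sigma)$, we may write
\begin{equation}
Z_m(s,\sigma)=Z_m(0,+)\exp[u_m(s)+\sigma a_m(s)], \label{ua}
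\end{equation}
with $u_m$ even and $a_m$ odd. The usual renormalized coupling is $K_m=a_m(1)$. By the Griffiths inequality, $0\le a_m(s)\le K_m$ for $s\in[0,1]$.

We first show that the limit
\begin{equation}
\varphi(s)=\lim_{m\to\infty}N^{-m}\varphi_m(s),\qquad
\varphi_m(s)=\ln\frac{Z_m(s,+)}{Z_m(1,+)},
\end{equation}
exists in probability and is not random. Take $s\ge0$, and write $Z_{m+1}(s,+)$ as a sum over the $N$ middle spins of the largest cluster. All effective couplings are nonnegative, so the term with all spins up is the largest of the $2^N$ terms. Thus
\[
\Big|\varphi_{m+1}(s)-\sum_{i=1}^N\varphi_m^{(i)}(s)\Big|\le N\ln2 ,
\]
where $i$ labels the independent copies of $G_m$ at the first corner. By iteration, $N^{-m-j}\varphi_{m+j}$ is within $2N^{-m}\ln2$ of the average of $N^j$ independent copies of $N^{-m}\varphi_m$. The law of large numbers gives the limit.

The same sum shows that $a_{m+1}(s)\le\sum_ia^{(i)}_m(s)$. The disorder average of $N^{-m}a_m(s)$ therefore decreases to a limit. By the law of large numbers, the positive part of the deviation from this limit tends to zero in mean. The mean deviation also tends to zero, so $N^{-m}a_m(s)$ converges in probability. As $\varphi_m(-s)=\varphi_m(s)-2a_m(s)$, this covers negative $s$. The convergence is uniform in $s$, because $|\varphi_m'|\le KN^m$.

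Define $\kappa=\lim N^{-m}K_m$, which is half the interface tension, and the surface free energy $\delta=\lim N^{-m}u_m(1)$. Then
\begin{equation}
\varphi(1)=0,\quad \varphi(0)=-\kappa-\delta,\quad \varphi(-1)=-2\kappa,\quad
|\varphi(s)-\varphi(-s)|\le2\kappa. \label{phi}
\end{equation}
Since $\varphi_m''$ is the variance of the field on the corner, Eq.~(\ref{varlow}) shows that $\varphi$ is strictly convex. Hence $\delta=[\varphi(1)+\varphi(-1)]/2-\varphi(0)>0$.

For the pure model these functions follow from a two-variable recursion. Let $S$ be the sum of the middle spins of one cluster, and put
\begin{equation}
\psi_K(h)=\ln\sum_{\sigma}\exp\Big(hS+K\sum_{\langle ij\rangle}\sigma_i\sigma_j\Big),\qquad
g_K(a)=\frac{\psi_K(K+a)+\psi_K(K-a)}2-\psi_K(K),
\end{equation}
where only middle spins, and bonds between them, are summed over. Starting from $u_0=0$ and $a_0=Ks$,
\begin{equation}
a_{m+1}=\tfrac12\big[\psi_{K_m}(K_m+a_m)-\psi_{K_m}(K_m-a_m)\big],\qquad
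u_{m+1}=Nu_m+g_{K_m}(a_m). \label{rec}
\end{equation}
In particular $K_{m+1}=R(K_m)$, with $R(K)=[\psi_K(2K)-\psi_K(0)]/2$. By strict convexity in $h$ and the Griffiths inequality, $R(K)/K$ increases strictly from $0$ to $N$. There is thus a unique positive fixed point $K_c$. For $K<K_c$ the $K_m$ tend to zero and are summable.

Two constants will be needed:
\begin{equation}
\delta=\sum_{j\ge0}\frac{g_{K_j}(K_j)}{N^{j+1}},\qquad
\omega=K^2\sum_{j\ge0}\frac{\psi''_{K_j}(K_j)}{N^{j+1}}\prod_{i<j}\psi'_{K_i}(K_i)^2 . \label{series}
\end{equation}
The first series follows from Eq.~(\ref{rec}). The second is used only for $K\le K_c$, and its convergence is shown in Sec.~II\,E. We set $(K_*,\delta_*)=(K_c,\delta)$ if $K=K_c$, and $(K_*,\delta_*)=(0,0)$ if $K<K_c$. In both cases
\begin{equation}
K_m\to K_*,\qquad u_m(1)=\delta N^m-\delta_*+o(1). \label{uasym}
\end{equation}

\subsection{Obtaining the renormalized flip rates}

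Let $X$ be a set of retained spins, and $\eta$ a configuration on $X$. A subscript $\eta$ refers to the system with $X$ frozen in this state. Let $\tau^{\rm in}_X$ be the largest relaxation time of these frozen systems. The renormalized rates and fluxes are
\begin{equation}
W(\eta,v)=\av{c_v}_\eta,\qquad Q(\eta,v)=\mu(\eta)W(\eta,v),\qquad v\in X .
\end{equation}
They define a reversible dynamics on $X$, with Dirichlet form $\bar\cE$ and relaxation time $\bar\tau_X$. Suppose that, for all $\eta$, $v$ and $f$,
\begin{equation}
\Cov_\eta(c_v,f)^2\le\epsilon\,W(\eta,v)\,\cE_\eta(f). \label{cond}
\end{equation}
Since $c_v^2\le c_v$, this always holds with $\epsilon=\tau_X^{\rm in}$. We claim that
\begin{equation}
\bar\tau_X\le\tau\le(1+2|X|\epsilon)\,\bar\tau_X+\tau^{\rm in}_X. \label{dec}
\end{equation}

The lower bound comes from test functions depending only on $\eta$. For the upper bound put $F(\eta)=\av f_\eta$. Split $\cE=\cE_X+\cE^{\rm in}$ according to whether the flipped spin is in $X$. Let $\varrho$ be the distribution of the other spins which is proportional to $\mu(\sigma)c_v(\sigma)$. By detailed balance it is the same for $\eta$ and $\eta^v$. Therefore
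\[
F(\eta^v)-F(\eta)=\av{f(\eta^v,\cdot)-f(\eta,\cdot)}_\varrho
+\frac{\Cov_\eta(c_v,f)}{W(\eta,v)}-\frac{\Cov_{\eta^v}(c_v,f)}{W(\eta^v,v)} .
\]
Take the norm whose square is $\frac12\sum_{\eta,v}Q(\eta,v)(\cdot)^2$. The first term on the right has squared norm at most $\cE_X(f)$. By Eq.~(\ref{cond}), each of the other two has squared norm at most $|X|\epsilon\,\cE^{\rm in}(f)/2$. The triangle and Cauchy-Schwarz inequalities give $\bar\cE(F)\le(1+2|X|\epsilon)\cE(f)$. Finally, $\Var(f)=\Var(F)+\sum_\eta\mu(\eta)\Var_\eta(f)$, which proves Eq.~(\ref{dec}). The argument also applies when further spins are frozen throughout.

For $X=V_k$ the rates reduce to static quantities. Let $Z$ be the full partition function. Let $Z^s$ and $\av\cdot_s$ refer to the system with $V_k$ frozen at $\eta$, but with $\eta_v$ replaced by $s$. Write $h=h_v$. The factor $e^{-\sigma_vh}$ in $c_v$ cancels the interaction of $v$ with its neighbors, so that
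\begin{equation}
Q(\eta,v)=\frac{Z^0}{Z}\Big\langle\frac1{2\cosh h}\Big\rangle_0,\qquad
\av{e^{sh}}_0=\frac{Z^s}{Z^0}=\exp\sum_{w\sim v}\big[u_{m}(s)+\eta_wa_{m}(s)\big]. \label{flux}
\end{equation}
Here $m=n-k$, and $w$ runs over the neighbors of $v$ in $G_k$. In the random case each term belongs to its own copy of $G_m$.

\subsection{The barrier at arbitrary temperature and dilution}

We fix $k\ge1$ and let $n\to\infty$, with $o(1)$ understood in probability. Let $e(\eta)$ be the number of unsatisfied bonds of $G_k$, and $e_v(\eta)$ the number of those not touching $v$. Define
\begin{equation}
I(\eta)=2\kappa N^{-k}e(\eta),\qquad
I_s(\eta,v)=N^{-k}\Big[2\kappa\,e_v(\eta)-\sum_{w\sim v}\varphi(\eta_ws)\Big],\qquad
I^*=\max_{|s|\le1}I_s .
\end{equation}
By Sec.~II\,B, $\ln\mu(\eta)=-N^n[I+o(1)]$ and $\ln(Z^s/Z)=-N^n[I_s+o(1)]$.

The flux is governed by the minimum of $Z^s$. Since $1/(2\cosh h)\le e^{sh}$ for $|s|\le1$, Eq.~(\ref{flux}) gives $Q\le\min_sZ^s/Z$. For the converse, let $s$ be the minimizer. Then
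\[
Q\ge\frac{Z^s}{2Z}\av{e^{-sh-|h|}}_s .
\]
The field $h$ is a sum of $\Gamma_v\le2N^k$ independent terms, each bounded by $KN^m$. With probability at least $3/4$ it lies within $y=2K\sqrt{\Gamma_v}N^m$ of its mean. This mean is zero if $|s|<1$, and satisfies $s\av h_s\le0$ if $|s|=1$. In either case $sh+|h|\le2y$ on that event. We conclude that
\begin{equation}
I^*(\eta,v)-o(1)\le-N^{-n}\ln Q(\eta,v)\le I^*(\eta,v)+6KN^{-k/2}+o(1). \label{Qld}
\end{equation}

Consider sequences of single flips on $G_k$ that lead from all spins up to all spins down, and set
\begin{equation}
B_k=\min_{\rm sequences}\ \max_{\rm flips}\ I^*(\eta,v).
\end{equation}
For a lower bound on $\bar\tau_X$, take the indicator of the states reachable from the up state by flips with $I^*<B_k$. The two uniform states have the largest weight, so its variance is at least $4^{-|V_k|}$. Every flip leaving the set has $I^*\ge B_k$. Hence $\ln\bar\tau_X\ge N^n[B_k-o(1)]$.

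For an upper bound, let $\zeta$ run through an optimal sequence. The sitewise minimum $\eta\wedge\zeta$ then leads from any given $\eta$ to the down state, and flips only sites with $\eta_v=+$. For such a site,
\begin{equation}
I_s(\eta\wedge\zeta,v)\le I(\eta)+I_s(\zeta,v). \label{sub}
\end{equation}
This holds bond by bond. A bond away from $v$ which is unsatisfied in $\eta\wedge\zeta$ is unsatisfied in $\eta$ or in $\zeta$. A bond $vw$ with $\eta_w=+$ contributes equally to both sides. If $\eta_w=-$, the bond is unsatisfied in $\eta$, and $-\varphi(-s)\le2\kappa-\varphi(\zeta_ws)$ by Eq.~(\ref{phi}).

Now bound $\Var(F)$ by $\sum_\eta\mu(\eta)[F(\eta)-F({\rm down})]^2$, and sum the increments of $F$ along these paths. Their number and lengths are bounded for fixed $k$, so $\bar\tau_X\le C\max\mu(\eta)/Q$, the maximum being over $\eta$ and the flips on its path. Equations~(\ref{Qld}) and (\ref{sub}) bound this ratio. Using Eq.~(\ref{dec}) with $\epsilon=\tau^{\rm in}_X\le e^{\Lambda N^{n-k}}$, we arrive at
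\begin{equation}
B_k-o(1)\le N^{-n}\ln\tau\le B_k+6KN^{-k/2}+\Lambda N^{-k}+o(1). \label{sandwich}
\end{equation}
As this holds for every $k$, the limit $B=\lim B_k$ exists and $N^{-n}\ln\tau\to B$. Every spin must flip at least once, and $I^*\ge I_0\ge(\kappa+\delta)\Gamma_vN^{-k}$. Hence $B\ge(\kappa+\delta)\Gamma/N>0$, which completes the proof of Eq.~(\ref{res2}).

If $\kappa=0$, then $\varphi$ is even and convex, so $I^*=\delta\Gamma_vN^{-k}$ in every state. For every cluster this gives
\begin{equation}
B=\delta\,\Gamma/N\qquad(\kappa=0). \label{Bpara}
\end{equation}

For the diamond we can also treat $\kappa>0$. The result is
\begin{equation}
B=\max\Big\{-\min_{|s|\le1}\varphi(s),\ \ 2\kappa+\frac{2\delta}N\Big\}\qquad(r=0). \label{Bdiamond}
\end{equation}
For the upper bound, flip the sites of $G_k$ in order of their distance from the first corner. The two corner flips have $I^*=-\min\varphi$. A site created in generation $j\ge1$ has $N^{k-j}$ earlier and $N^{k-j}$ later neighbors. Between the corner flips there are thus always $N^k$ unsatisfied bonds. At the flip of such a site the maximum over $s$ is at $s=0$, and $I^*=2\kappa+2\delta N^{-j}$. So every $B_k$ is at most the right side of Eq.~(\ref{Bdiamond}).

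For the lower bound we use $B\ge B_1$, and consider any sequence on $G_1$. At the first flip of a corner the other corner is up. If $j$ middle spins are then down, Eq.~(\ref{phi}) gives
\[
I_s=N^{-1}\big[2\kappa j-j\varphi(-s)-(N-j)\varphi(s)\big]\ge-\varphi(s).
\]
Hence $I^*\ge-\min\varphi$. Next, the sequence contains a stretch during which the corners are opposite, and which is entered with both corners up and left with both down. If a middle spin flips during this stretch, that flip has $I^*=2\kappa+2\delta/N$. Otherwise the number $j$ of down middle spins is constant during the stretch. The entering and leaving flips then have $I_0=\kappa+\delta+2\kappa j/N$ and $I_0=\kappa+\delta+2\kappa(N-j)/N$. The larger of these is at least $2\kappa+\delta\ge2\kappa+2\delta/N$. This proves Eq.~(\ref{Bdiamond}).

\subsection{The prefactor at and above the critical temperature}

We now take the pure model with $0<K\le K_c$. We first find the renormalized rates up to a factor $1+o(1)$. We then show that Eq.~(\ref{cond}) holds for $X=H$ with $\epsilon=C/D$.

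\emph{The field on a free corner is Gaussian.} Let $\lambda=\psi'_{K_c}(K_c)$. The function $\psi'_{K_c}$ vanishes at zero and is increasing, and it is concave on $h\ge0$ by GHS. The fixed point equation therefore gives
\[
2K_c=\int_0^{2K_c}\psi'_{K_c}(h)\,dh\ge\tfrac12K_c\lambda+K_c\lambda .
\]
Thus $\lambda\le4/3$, and $\lambda^2<N$ for every cluster. By the Griffiths inequality, $\psi'_{K_j}(K_j)\le\lambda$, so the series for $\omega$ converges.

Concavity and Eq.~(\ref{rec}) also give $|a_j(s)|\le K|s|\lambda^j$. Moreover $0\le g_K(a)\le N^2a^2/2$, and $u_m=\sum_{j<m}N^{m-1-j}g_{K_j}(a_j)$. By dominated convergence in this sum, for each real $y$,
\begin{equation}
u_m(s)\le CN^ms^2,\qquad u_m(yN^{-m/2})\to\omega y^2/2,\qquad a_m(yN^{-m/2})\to0. \label{gauss}
\end{equation}
Fix $k$ and $v\in V_k$. By Eq.~(\ref{flux}), $h/\sqrt{D_v}$ converges under $\av\cdot_0$ to a centered Gaussian variable of variance $\omega$.

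Conditioned on $V_{n-1}$, the integer $h/K$ is a sum of $D_v/N$ independent block sums. Each of them takes two values differing by $2$ with probabilities at least $c$. Hence $|\av{e^{iqh/K}}_0|\le\exp(-cD_v\sin^2q)$. Fourier inversion over $|q|\le\pi/2$ and dominated convergence then give the local limit theorem. For $j\in D_v+2\mathbb Z$, the probability that $h=Kj$ is at most $C/\sqrt{D_v}$, and for bounded $j$ it is asymptotic to $2K/\sqrt{2\pi\omega D_v}$. Thus
\begin{equation}
\Big\langle\frac1{2\cosh h}\Big\rangle_0\simeq\frac{\Theta(D_v)}{\sqrt{2\pi\omega D_v}},\qquad
\Theta(D)=\sum_{j\in D+2\mathbb Z}\frac K{\cosh Kj}. \label{llt}
\end{equation}
The factor $\Theta$ depends on $D$ only through its parity. With Eqs.~(\ref{uasym}) and (\ref{flux}) we obtain
\begin{equation}
W(\eta,v)\simeq\frac{\Theta(D_v)\,e^{\Gamma_v\delta_*}}{\sqrt{2\pi\omega D_v}}\;e^{-\delta D_v}\,
\exp\Big(-K_*\eta_v\sum_{w\sim v}\eta_w\Big). \label{rates}
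\end{equation}

\emph{The spins outside $H$ relax faster.} Freeze $H$, and apply Eq.~(\ref{dec}) with $X=V_k\setminus H$ and $k\ge2$. The weights of the renormalized system are bounded below, because $K_m\le K_c$. Its rates are at least $cD^{-1/2}e^{-\delta(1-1/\Gamma)D}$. Since $D\ge N^n$, Eq.~(\ref{rough}) gives, for $\Lambda N^{-k}\le\delta/4\Gamma$ and large $n$,
\begin{equation}
\tau_H^{\rm in}\le\exp\big[\delta(1-1/2\Gamma)D\big]. \label{tauin}
\end{equation}

\emph{The state just after a flip is quickly forgotten.} Keep $H$ frozen and take $v\in H$. By symmetry we may assume $\eta_v=+$. Averages are now conditioned on $H$, and we write $W=\av{c_v}$. Let $\hat c$ and $\hat f$ be the conditional averages of $c_v$ and $f$ given $V_{n-1}$. We claim that, for some $\alpha>0$ and large $n$,
\begin{equation}
\av{\hat c^2}\le e^{-\alpha D}W. \label{small}
\end{equation}
It suffices to prove this with all of $V_1$ frozen, and then to average.

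Put $\ell(s)=\ln\av{e^{sh}\,|\,V_{n-1}}_0$. Since $c_v\le\min(1,e^{-h})$, we have $\hat c\le\min(1,e^{-\ell(1)})$. Hence $\hat c^2\le e^{-(1+y)\ell(1)}$ for $0<y\le1$. By Eq.~(\ref{varlow}), $\ell(s)-cDs^2$ is convex on $[-1,1]$. As $\ell(0)=0$, it follows that $-y\ell(1)\le\ell(-y)-cyD$. The distribution of the spins of $V_{n-1}$ at $s=1$ has density $(Z^0/Z^1)e^{\ell(1)}$ with respect to that at $s=0$. Using Eq.~(\ref{gauss}),
\[
\av{\hat c^2}\le\frac{Z^0}{Z^1}\av{e^{-y\ell(1)}}_0
\le\frac{Z^0}{Z^1}e^{-cyD}\av{e^{-yh}}_0
\le\frac{Z^0}{Z^1}\,e^{-cyD+Cy^2D+\Gamma K_c}.
\]
On the other hand, $W\ge cD^{-1/2}Z^0/Z^1$ by Eq.~(\ref{llt}). A small fixed $y$ gives Eq.~(\ref{small}).

Now fix $k\ge2$ so large that $\Lambda N^{-k}\le\min(\alpha/2,\delta/4\Gamma)$. Let $\tilde c$ and $\tilde f$ be the conditional averages given $V_k$. Then
\begin{equation}
\Cov(c_v,f)=\av{c_v(f-\hat f)}+\av{\hat c\,(\hat f-\tilde f)}+\av{\tilde c\,(\tilde f-\av f)}. \label{three}
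\end{equation}
We bound the squares of the three terms, writing $\cE$ for the Dirichlet form of $f$ with $H$ frozen.

By Eqs.~(\ref{rough}) and (\ref{small}), the square of the second term is at most
\[
\av{\hat c^2}\av{(f-\tilde f)^2}\le e^{-\alpha D/2}\,W\cE .
\]
By Eq.~(\ref{rates}), $\tilde c\le Ce^{-\delta D}$. With Eq.~(\ref{tauin}), the square of the third term is at most
\[
Ce^{-\delta D}\,W\tau_H^{\rm in}\,\cE\le Ce^{-\delta D/2\Gamma}\,W\cE .
\]

For the first term put $\phi=f-\hat f$ and $\xi=\alpha D/2$, and let $\chi$ be the indicator of $\hat c\le e^{-\xi}$. Equation~(\ref{small}) gives $\av{c_v(1-\chi)}\le e^{\xi}\av{\hat c^2}\le e^{-\xi}W$. By Eq.~(\ref{lsi}), therefore,
\[
\av{c_v(1-\chi)\phi}^2\le Ce^{-\xi}\,W\cE .
\]
Where $\chi=1$, we use the entropy inequality, conditioned on $V_{n-1}$:
\[
\xi\av{c_v\phi^2}\le\av{\phi^2\ln(\phi^2/\av{\phi^2})}+\av{\phi^2}\ln\av{e^{\xi c_v}} .
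\]
Since $e^{\xi c_v}\le1+e^\xi c_v$, the last logarithm is at most $\ln2$. Equation~(\ref{lsi}) then gives $\av{\chi c_v\phi^2}\le C\cE/D$, and so $\av{c_v\chi\phi}^2\le CW\cE/D$.

This establishes Eq.~(\ref{cond}) for $X=H$ with $\epsilon=C/D$. By Eq.~(\ref{rates}), $\bar\tau_H$ is of order $\sqrt De^{\delta D}$, which is exponentially larger than $\tau_H^{\rm in}$. Hence Eq.~(\ref{dec}) becomes
\begin{equation}
\tau=\bar\tau_H\,[1+O(1/D)].
\end{equation}
The rates on $H$ are conditional averages of the rates (\ref{rates}) for $k=1$. We thus obtain Eq.~(\ref{res1}) in the form
\begin{equation}
\boxed{\ \tau\simeq\frac{e^{-\Gamma\delta_*}}{\gamma\,\Theta(D)}\,\sqrt{2\pi\omega D}\;e^{\delta D}\ } \label{main}
\end{equation}
where $\gamma$ is the spectral gap of a single cluster,
\begin{equation}
\gamma=\min_F\frac1{2\Var(F)}\sum_{v\in H}
\Big\langle e^{-K_*\eta_v\sum_{w\sim v}\eta_w}\,[F(\eta^v)-F(\eta)]^2\Big\rangle . \label{gamma}
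\end{equation}
The averages here are taken on $G_1$ at coupling $K_*$, and $F$ ranges over nonconstant functions of the spins in $H$. For $T>T_c$ these spins are independent, and $\gamma=2$.

\subsection{Decay of the magnetization}

We again take the pure model with $K\le K_c$. Let $\mathcal M_m$ be the total equilibrium magnetization of the interior of $G_m$ when both corners are up. With opposite corners it vanishes by symmetry. Conditioning on the middle spins of the largest cluster gives
\[
\mathcal M_{m+1}=\Big[N+\frac{r+2}2\,\psi'_{K_m}(2K_m)\Big]\mathcal M_m+\psi'_{K_m}(2K_m).
\]
The bracket is at least $2$, the last term is bounded, and $K_m-K_*$ is summable. Hence $\mathcal M_m\asymp\lambda_h^m$ for $m\ge1$, where we define
\begin{equation}
\lambda_h=N+\frac{r+2}2\,\psi'_{K_*}(2K_*),\qquad \theta=\frac{\ln(b/\lambda_h)}{\ln N}. \label{theta}
\end{equation}
Since $|V_n|\asymp b^n$, freezing $V_{n-m}$ in the up state gives an equilibrium magnetization per site of order $(\lambda_h/b)^m=N^{-m\theta}$. We compare $M(t)$ with this quantity for two values of $m$, both with $N^m\asymp\ln t$. The range $t_0\le t\le\exp(cN^n)$ ensures that $1\le m\le n$. We use the fact that the dynamics preserves the sitewise order of configurations~\cite{LP}.

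For the upper bound, take the largest $m$ with $\Lambda N^m\le\frac12\ln t$. Freezing $V_{n-m}$ in the up state can only increase $M(t)$. Each copy of $G_m$ then has relaxation time at most $\sqrt t$, and its smallest Gibbs weight is at least $e^{-Cb^m}$. Its spin averages at time $t$ are therefore within $\exp(Cb^m-\sqrt t)$ of equilibrium. As $b^m$ is bounded by a power of $\ln t$, this gives $M(t)\le C(\ln t)^{-\theta}$.

For the lower bound, take the smallest $m$ with $\delta N^m\ge4\ln t$. By Eqs.~(\ref{uasym}) and (\ref{flux}), every $v\in V_{n-m}$ has
\[
W(\eta,v)\le e^{-\Gamma_v[u_m(1)-K_c]}\le t^{-2}
\]
for large $t$. Consider one copy of $G_m$. In equilibrium both of its corners are up with probability at least $1/4$. Start the dynamics from equilibrium conditioned on this event. The probability that either corner flips before time $t$ is then at most $8/t$. Until such a flip, the process agrees with the stationary process in which these two corners are frozen. Each interior spin thus has, at time $t$, at least its equilibrium mean for up corners, minus $16/t$. Starting with all spins up can only increase these means, and it makes the means on $V_{n-m}$ nonnegative. Summing over the copies gives $M(t)\ge c(\ln t)^{-\theta}$, which completes the proof of Eq.~(\ref{res3}).

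\section{Results and discussion}

Equation~(\ref{main}) gives the relaxation time of the pure model for every cluster in the family and every $T\ge T_c$. At the critical point the series (\ref{series}) are geometric:
\begin{equation}
\delta=\frac{g_{K_c}(K_c)}{N-1},\qquad \omega=\frac{K_c^2\,\psi''_{K_c}(K_c)}{N-\lambda^2}.
\end{equation}

The $d=2$ lattice of Ref.~\cite{BE} has $N=2$, $r=1$ and $e^{2K_c}=1+\sqrt2$. The set $H$ consists of the two middle spins, and $D=3L/2$. The minimum in Eq.~(\ref{gamma}) is attained by the sum of these two spins. We find
\[
\delta=K_c+\ln\frac{2+\sqrt2}{3+\sqrt2},\qquad \lambda=\frac{2+2\sqrt2}{3+\sqrt2},\qquad \gamma=\frac{e^{K_c}}2,
\]
together with $\omega\approx0.4586$ and $\Theta\approx1.571$. These give the formula quoted in the Introduction. For $d=3$, the number $x=e^{2K_c}\approx1.3788$ solves $x^9-2x^6+4x^4-8x^3-6x^2+7x+4=0$, and $\tau\asymp L\,e^{BL^2}$. Table~I lists the constants for both dimensions. The exponent $\theta$ equals $\beta/[\nu(d-1)]$ at $T_c$, because $\lambda_h/b=2^{-\beta/\nu}$ is the static scaling factor of the magnetization.

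\begin{table}[h]
\caption{The pure model at its critical point. The entries are rounded values of Eqs.~(\ref{Bpara}) and (\ref{theta}), with $\tau\asymp L^{(d-1)/2}\exp(BL^{d-1})$ and $M(t)\asymp(\ln t)^{-\theta}$. The true value of $z$ is infinite in every row.}
\begin{ruledtabular}
\begin{tabular}{c|c|c|c|c|c}
Cluster & $d$ & $K_c$ & $B$ & $\theta$ & $z$ of Ref.~\cite{BE}\\ \hline
connected & 2 & 0.441 & 0.276 & 0.157 & 2.13\\
connected & 3 & 0.161 & 0.0320 & 0.340 & 2.09\\ \hline
diamond & 2 & 0.609 & 0.259 & 0.121 & --\\
diamond & 3 & 0.261 & 0.0421 & 0.218 & --\\
\end{tabular}
\end{ruledtabular}
\end{table}

Equation~(\ref{rates}) shows why no constant rescaling of time can describe these lattices. A highly connected spin flips only when its local field nearly vanishes, and this is a large deviation. Each decimation step multiplies the logarithm of the flip rate asymptotically by $N$. The truncation of the equation of motion to terms linear in the spins does not retain this effect. The static exponents, obtained by decimating the partition function, are unaffected.

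Dilution does not restore a finite $z$, since $B>0$ for every $p>0$ and every finite temperature. At and below the percolation threshold, the corners of $G_m$ are disconnected with probability bounded away from zero. There $\kappa=0$, and Eq.~(\ref{Bpara}) applies.

The two terms in Eq.~(\ref{Bdiamond}) describe different processes. The first is the cost of reversing a corner, which creates an interface. The second is the cost of carrying the interface across one of the largest middle spins. For $N=2$, Eq.~(\ref{phi}) and convexity give $-\min\varphi\le2\kappa+\delta$, so that $B=2\kappa+\delta$ at all $T$ and $p$.

On pure diamonds with $N\ge3$, each term dominates in a part of the ordered phase. Here $K_{j+1}=(N/2)\ln\cosh2K_j$ and $\delta=\frac12\sum_jN^{-j}\ln(1+\tanh^2K_j)$. The function $\kappa=\inf_mN^{-m}K_m$ is upper semicontinuous in $K$, so it tends to zero as $K\downarrow K_c$, while $\delta$ stays bounded below. Just below $T_c$ we therefore have $-\min\varphi\ge\kappa+\delta>2\kappa+2\delta/N$.

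At low temperature the order is reversed. Summing the recursion gives
\[
2\kappa+\frac{2\delta}N=\ln\cosh2K+\sum_{j\ge1}N^{-j}\ln\frac{(1+e^{-4K_j})(1+\tanh^2K_{j-1})}2 ,
\]
and the sum vanishes as $K\to\infty$. For the other term we use
\[
\varphi_{m+1}=N\varphi_m+N\ln\frac{1+e^{-2K_m-2a_m}}{1+e^{-4K_m}}\ge N\varphi_m ,
\]
which implies $\varphi\ge\varphi_2/N^2$. With $y=K(1+s)\ge0$ and $\cosh(2K-y)\ge e^{-y}\cosh2K$, this yields
\[
\varphi(s)\ge-\ln\cosh2K+N^{-1}\ln\big(\cosh^Ny+e^{-Ny}\big)-o(1)
\]
as $K\to\infty$. The middle term has a positive minimum over $y\ge0$. The second term of Eq.~(\ref{Bdiamond}) is thus strictly the larger one for large $K$, and
\begin{equation}
B=2K-\ln2+o(1).
\end{equation}
The leading term confirms the Arrhenius barrier of Ref.~\cite{MG}. The correction shows that, when $L\to\infty$ is taken first, there is also an entropic contribution proportional to $L^{d-1}$.

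Some questions remain open. For $r>0$ and $\kappa>0$ we know $B$ only through the convergent bounds (\ref{sandwich}). We have not determined the prefactor below $T_c$ or in the presence of dilution. Finally, our results concern the hierarchical lattices themselves. The critical square lattice has a polynomial relaxation time~\cite{LS}, so the values of Ref.~\cite{BE} may still be read as approximations for Euclidean lattices, although they are not exact on the lattices from which they were derived.

\end{document}
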